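\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gam}{\varGamma}
\newcommand{\f}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\spd}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Hol}{H^{m+2+\alpha,\frac{m+2+\alpha}{2}}}

\begin{document}

\title[A barrier for inverse curvature flows]
{A barrier proof of convergence for non-scale-invariant inverse curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

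\begin{abstract}
We give a short proof of Gerhardt's theorems on the flows $\dot x=F^{-p}\nu$,
$0<p\neq1$, in Euclidean space. Star-shaped hypersurfaces expand forever if
$p<1$, strictly convex ones reach infinity in finite time if $p>1$, and the
rescaled hypersurfaces tend to the unit sphere. The speed and the principal
curvatures are estimated by comparison with one and the same explicit barrier.
The resulting bounds give both maximal existence and convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns closed hypersurfaces in $\R^{n+1}$, $n\ge2$, which move
along their exterior normal according to
\begin{equation}\label{flow}
\dot x=F^{-p}\nu,\qquad p>0.
\end{equation}
Here $F$ is a monotone, concave function of the principal curvatures,
homogeneous of degree one. A constant factor in $F$ only changes the unit of
time, so we assume $F(1,\dots,1)=1$. The radius of an evolving sphere then obeys
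\begin{equation}\label{ode}
\dot\Theta=\Theta^p,
\end{equation}
and it becomes infinite in finite time exactly when $p>1$.

For $p=1$ the flow commutes with dilations, and Gerhardt \cite{G90} and Urbas
\cite{U90} showed that star-shaped hypersurfaces become round. The first results
for $p\ne1$ are those of Urbas \cite{U91} on convex hypersurfaces with $p<1$, and
of Schn\"urer \cite{Sch} and Li \cite{Li} on surfaces moving by powers of the
Gau{\ss} curvature. The general case was settled by Gerhardt \cite{G14}.

For $p>1$, the proof in \cite{G14} bounds the speed and the curvature twice:
first in compact regions, to show that the flow blows up, and then again after a
rescaling defined by the blow-up time. For $p<1$ there are also two curvature
estimates, and the second needs a decay estimate for the gradient. The rescaled
curvature estimates use test functions with large parameters, whose gradient
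terms can be absorbed only at late times. Ding and Li \cite{DL1,DL2} have
extended both results to more general speeds, again with two rounds of
estimates in the blow-up case. Kr\"oner and Scheuer \cite{KS} shorten parts of
the argument for $p>1$, but for pinched initial hypersurfaces.

We replace all these speed and curvature estimates by a comparison with the
function
\begin{equation}\label{barrier}
Z=\frac{\spd x\nu}{\Theta^2}\quad\text{if }p<1,\qquad\qquad
Z=\frac{\spd x\nu}{8R^2+\abs x^2}\quad\text{if }p>1,
\end{equation}
where $R$ is the maximum of $\abs x$ on the initial hypersurface. The maximum
principle, applied to $F^{-p}/Z$ and to $\max_i\ka_i/Z$, gives bounds of the
right order in $\abs x$ on the whole interval of existence. The barrier does not
involve the blow-up time, so each estimate is proved once, and the same argument
serves both ranges of $p$. There is no large parameter to adjust, no separate
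treatment of late times, and no need for the gradient to decay. The gradient
bound for $p<1$ comes from the invariance of the flow under rotations.

Several ingredients are taken from earlier work. Quotients involving the speed,
the support function and the position have a long history; see for instance
\cite{Tso,Smo,CD} and, for the present flows, \cite{G14,DL1}. That rotations give
solutions of the linearized equation is classical. Lemma~\ref{L:reflection} is
the reflection estimate of Chow and Gulliver \cite{CG}, whose short proof we
include. The choice of scale factor for $p>1$ follows \cite{Sch,G14}. The two
favourable signs in the barrier computation, one from convexity of the
hypersurface and one from concavity of $F$, are also exploited in \cite{G14}.
What we add is the barrier \eqref{barrier} and its use for both estimates at
once. No lemma of \cite{G14} is assumed. Apart from basic formulae and the
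maximum principle, we quote only the standard parabolic theory stated in
Theorem~\ref{T:standard}.

The results to be proved are \cite[Theorems 1.1 and 1.2]{G14}. Throughout,
$\Gam\subset\R^n$ is an open, convex, symmetric cone which contains the positive
cone $\Gam_+$, and
\[
F\in C^{m,\alpha}(\Gam)\cap C^0(\bar\Gam),\qquad 4\le m\le\infty,\quad 0<\alpha<1,
\]
is symmetric, concave and homogeneous of degree one, with
\begin{equation}\label{cone}
F>0\ \text{ and }\ F_i=\frac{\partial F}{\partial\ka_i}>0\ \text{ in }\Gam,
\qquad F=0\ \text{ on }\partial\Gam.
\end{equation}
A hypersurface is \emph{admissible} if its principal curvatures lie in $\Gam$.

\begin{thm}\label{T:1}
Let $0<p<1$, and let $M_0$ be a closed, admissible hypersurface of class
$C^{m+2,\alpha}$, star-shaped with respect to the origin. Then the flow
\eqref{flow} starting at $M_0$ exists for $0\le t<\infty$. Its leaves are radial
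graphs of a function $u$ which belongs to $\Hol([0,T]\times\Sn)$ for all
$T<\infty$, and $\min u(t,\cdot)\to\infty$. With
\begin{equation}\label{theta1}
\Theta(t)=\{1+(1-p)t\}^{\frac1{1-p}},
\end{equation}
the function $\tilde u=u/\Theta$ has finite norm in $\Hol([0,\infty)\times\Sn)$
and converges to $1$ in $C^{m+2}(\Sn)$ as $t\to\infty$.
\end{thm}

\begin{thm}\label{T:2}
Let $1<p<\infty$ and $\Gam=\Gam_+$, and let $M_0$ be a closed, strictly convex
hypersurface of class $C^{m+2,\alpha}$ enclosing the origin. Then the flow
\eqref{flow} starting at $M_0$ has a finite maximal interval of existence
$[0,T^*)$. Its leaves are strictly convex radial graphs of a function $u$ which
belongs to $\Hol([0,T]\times\Sn)$ for all $T<T^*$, and
$\min u(t,\cdot)\to\infty$ as $t\to T^*$. With
\begin{equation}\label{theta2}
\Theta(t)=\{(p-1)(T^*-t)\}^{\frac1{1-p}},
\end{equation}
the function $\tilde u=u/\Theta$ converges to $1$ in $C^{m+2}(\Sn)$ as
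$t\to T^*$.
\end{thm}

\section{Definitions and conventions}

We take $m$ finite; for $m=\infty$ the results are applied with every finite
$m$. The parabolic H\"older spaces $H^{l,l/2}$ are those of
\cite[Note 2.5.4]{Gbook}.

Let $g_{ij}$ and $h_{ij}$ be the metric and the second fundamental form of a
hypersurface $M$. Indices on functions, and indices after a semicolon, denote
covariant derivatives on $M$. Our signs are fixed by
\begin{equation}\label{gauss}
x_{ij}=-h_{ij}\nu,\qquad \nu_i=h_i^kx_k,
\end{equation}
and $h_{ij;k}$ is totally symmetric. We write
\[
\ka=\max_i\ka_i,\qquad s=\spd x\nu,\qquad y=x-s\nu
\]
for the largest principal curvature, the support function and the tangential
part of the position vector. Thus $y_i=\spd x{x_i}$ and $s_i=h_i^ky_k$.

The symmetric matrices with eigenvalues in $\Gam$ form a convex cone, on which
$F$ is a concave function of class $C^{m,\alpha}$. Its derivative
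$F^{ij}=\partial F/\partial h_{ij}$ is diagonal, with entries $F_i$, in any
orthonormal basis in which $h_{ij}$ is diagonal; see \cite[Section 2.1]{Gbook}.
Concavity and homogeneity imply $F(\mu)\le\sum_iF_i(\lambda)\mu_i$ for
$\lambda,\mu\in\Gam$. Taking first $\lambda$ and then $\mu$ equal to
$(1,\dots,1)$, we obtain
\begin{equation}\label{concave}
0<F\le\tfrac1n\textstyle\sum_i\ka_i\le\ka,\qquad F^{ij}g_{ij}\ge1 .
\end{equation}
The speed $S=F^{-p}$ is a convex function of $h_{ij}$. We put
\begin{equation}\label{a}
a^{ij}=-\frac{\partial S}{\partial h_{ij}}=pF^{-p-1}F^{ij},
\qquad\text{so that}\qquad
a^{ij}h_{ij}=pS,\quad a^i_i\ge\frac{pS}F.
\end{equation}

A star-shaped hypersurface is a radial graph $\{u(\xi)\xi:\xi\in\Sn\}$. Let
$\sigma$ and $D$ be the metric and the connection of $\Sn$, and set $\f=\log u$
and $v=(1+\abs{D\f}^2)^{1/2}$. Then
\begin{equation}\label{graph}
s=u/v,\qquad \abs y=s\abs{D\f},
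\end{equation}
and the numbers $u\ka_i$ are the eigenvalues of
\begin{equation}\label{hhat}
\hat h=v^{-1}(I-\gamma\,D^2\f\,\gamma),\qquad
\gamma=(I+D\f\otimes D\f)^{-1/2}.
\end{equation}
Up to tangential diffeomorphisms, \eqref{flow} is equivalent to
$\partial_tu=vS$, that is, to
\begin{equation}\label{scalar}
\partial_t\f=G(\f,D\f,D^2\f):=e^{(p-1)\f}\,v\,F(\hat h)^{-p}.
\end{equation}
The function $G$ is defined on the set of $2$-jets for which $\hat h$ has its
eigenvalues in $\Gam$. Since $\hat h$ is affine and decreasing in $D^2\f$, the
following standard result applies to $G$, and also to $G-1$.

\begin{thm}\label{T:standard}
Let $G$ be of class $C^{m,\alpha}$ on an open subset $\cO$ of the bundle of
$2$-jets of functions on $\Sn$, with $\partial G/\partial\f_{ij}$ positive
definite. Suppose that, for each fixed $1$-jet, $G$ is a convex function of
$D^2\f$ on a convex domain.
\begin{enumerate}[\upshape(i)]
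\item If $\f_0\in C^{m+2,\alpha}(\Sn)$ has its $2$-jets in $\cO$, then for some
$\epsilon>0$ the equation $\partial_t\f=G$ has a unique solution
$\f\in\Hol([0,\epsilon]\times\Sn)$ with $\f(0,\cdot)=\f_0$.
\item Let $\f$ be a solution on $[0,T)$, $T\le\infty$, which is of this class on
compact time intervals. If its spatial $2$-jets stay in a compact subset of
$\cO$, then $\f$ has finite norm in $\Hol([0,T)\times\Sn)$.
\end{enumerate}
\end{thm}

Part (i) is short-time existence \cite[Section 2.5]{Gbook}. Part (ii) is Krylov's
H\"older estimate for $\partial_t\f$ and $D^2\f$ \cite[Section 5.5]{Kry},
followed by the Schauder estimates, on time intervals of a fixed length; see also
\cite[Section 2.6]{Gbook}.

From now on the hypotheses of Theorem~\ref{T:1} or Theorem~\ref{T:2} are in
force, and $u=e^\f$ is the admissible solution of \eqref{scalar} on its maximal
interval $[0,T^*)$. For $p>1$ the leaves $M(t)$ are strictly convex, because
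$\Gam=\Gam_+$. We set
\[
\rho(t)=\min u(t,\cdot),\qquad R=\max u(0,\cdot).
\]
The function $\rho$ is increasing, since $\partial_tu>0$. The letter $c$ denotes
positive constants which depend only on $M_0$, $F$ and $p$, and $f_1\simeq f_2$
means $c^{-1}f_2\le f_1\le cf_2$ throughout $[0,T^*)$.

\section{First estimates}

A dot denotes the time derivative along the normal trajectories \eqref{flow}. We
use the operators
\[
Pf=\dot f-a^{ij}f_{ij},\qquad \cL f=Pf-a^{ij}h_{ik}h^k_j\,f.
\]

\begin{lem}\label{L:evolution}
Let $B$ be a constant skew-symmetric matrix. Then
\begin{gather}
\cL S=0,\qquad \cL s=(1-p)S,\qquad \cL\spd{Bx}\nu=0,\label{jacobi}\\
P\abs x^2=2(p+1)Ss-2a^i_i,\label{radius}\\
\cL h^i_j\le-(p+1)S\,h^i_kh^k_j,\label{evh}
\end{gather}
the last inequality holding in the sense of quadratic forms.
\end{lem}

\begin{proof}
Under a normal variation with speed $S$ one has
\[
\dot\nu=-g^{kl}S_kx_l,\qquad \dot h^i_j=-g^{ik}S_{kj}-Sh^i_kh^k_j.
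\]
The second formula gives $\cL S=0$. From \eqref{gauss}, \eqref{a} and the Codazzi
equation we get $Px=(p+1)S\nu$ and $\cL\nu=0$. This yields \eqref{radius} and,
for any constant matrix $B$,
\[
\cL\spd{Bx}\nu=(p+1)S\spd{B\nu}\nu-2a^{ij}h^k_j\spd{Bx_i}{x_k}.
\]
The right-hand side equals $(1-p)S$ if $B=I$. It vanishes if $B$ is
skew-symmetric, since $a^{ij}h^k_j$ is symmetric. Finally, convexity of $S$ in
$h_{ij}$ and Simons' identity give
\[
-S_{ij}\le a^{kl}h_{kl;ij}
=a^{kl}h_{ij;kl}+a^{kl}h_{kr}h^r_l\,h_{ij}-pS\,h_{ik}h^k_j,
\]
and \eqref{evh} follows.
\end{proof}

\begin{rem}
We shall use the maximum principle in the following form. Let $Z>0$, and suppose
that $f/Z$ attains a local maximum $\mu$, relative to the times $t\le t_0$, at a
point of $M(t_0)$ with $t_0>0$. Then $f-\mu Z$ has a maximum equal to zero
there, and hence
\begin{equation}\label{mp}
\cL f\ge\mu\,\cL Z\qquad\text{at that point.}
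\end{equation}
\end{rem}

The next lemma is the usual comparison with spheres.

\begin{lem}\label{L:spheres}
Let $w=\frac{u^{1-p}}{1-p}-t$. Then $\max w(t,\cdot)$ is nonincreasing and
$\min w(t,\cdot)$ is nondecreasing. In particular, $T^*<\infty$ if $p>1$. If
$p<1$ and $\Theta$ is given by \eqref{theta1}, then
\begin{equation}\label{C0}
u\simeq\Theta,\qquad \abs{u^{1-p}-\Theta^{1-p}}\le c.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{scalar}, $\partial_tw=vF(\hat h)^{-p}-1$. At a spatial maximum of $w$,
which is also one of $\f$, we have $v=1$ and $\hat h\ge I$, so
$\partial_tw\le0$. At a spatial minimum the inequalities are reversed. This
proves the monotonicity. For $p>1$ it gives $-t>w\ge\min w(0,\cdot)$, so $t$ is
bounded. For $p<1$ it gives
\[
\rho(0)^{1-p}+(1-p)t\le u^{1-p}\le R^{1-p}+(1-p)t.\qedhere
\]
\end{proof}

We now bound the gradient, first for $p<1$ and then for $p>1$.

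\begin{lem}\label{L:rotation}
If $p<1$, then $\abs{D\f}\le\max\abs{D\f(0,\cdot)}$.
\end{lem}

\begin{proof}
Let $B$ be skew-symmetric with operator norm at most $1$, and let $T<T^*$. If
$\spd{Bx}\nu/s$ attained a positive maximum $\mu$ over $0\le t\le T$ at a
positive time, then \eqref{mp} and \eqref{jacobi} would give
$0\ge\mu(1-p)S>0$. Hence $\spd{Bx}\nu/s\le\max_{M_0}\abs y/s$, where we used
$\spd{Bx}\nu=\spd{By}\nu\le\abs y$. At any given point the supremum of
$\spd{By}\nu$ over all such $B$ is $\abs y$. The claim follows from
\eqref{graph}.
\end{proof}

\begin{lem}[Chow--Gulliver]\label{L:reflection}
If $p>1$, then
\begin{equation}\label{CG}
\abs y\le R,\qquad \rho\le s\le u\le\rho+2R.
\end{equation}
\end{lem}

\begin{proof}
In this proof we regard $s$ as a function of the normal $z\in\Sn$, so that
$s(t,z)=\max_{x\in M(t)}\spd xz$. Then $y=Ds$, the eigenvalues of
$D^2s+s\sigma$ are the $\ka_i^{-1}$, and
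\[
\partial_ts=\Psi(D^2s+s\sigma),\qquad \Psi(r)=F(r^{-1})^{-p};
\]
see \cite[Section 2]{U91}. The derivative of $\Psi$ is positive definite on the
convex cone of positive definite matrices.

Fix a unit vector $e$ and let $z^*=z-2\spd ze e$. The function
\[
s^*(t,z)=s(t,z^*)+2R\spd ze
\]
solves the same equation, being the support function of a reflected and
translated copy of $M(t)$. Consider the hemisphere $\spd ze\ge0$. On its boundary
$s=s^*$. At $t=0$ we have $s\le s^*$ on it, since $M_0$ lies in the ball of
radius $R$ and $\abs{z-z^*}=2\spd ze$. The difference $s-s^*$ satisfies a linear
parabolic equation whose coefficients are bounded on compact time intervals, so
$s\le s^*$ on the hemisphere for all $t$. Given $z\ne z'$, we choose
$e=(z-z')/\abs{z-z'}$ and obtain
\[
s(t,z)-s(t,z')\le R\abs{z-z'}.
\]
Thus $\abs{Ds}\le R$ and $\max s-\min s\le2R$. Finally, for a convex
hypersurface enclosing the origin, $\min s=\min u$ and $\max s=\max u$.
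\end{proof}

Since $\rho\ge\rho(0)>0$, the last three lemmata and \eqref{graph} imply:

\begin{cor}\label{C:first}
In both cases $s\simeq u\simeq\rho$ and $\abs{D\f}\le c$.
\end{cor}

\section{\texorpdfstring{$C^2$}{C2}-estimates and maximal existence}

The following theorem contains all the second order estimates we need.

\begin{thm}\label{T:C2}
Throughout $[0,T^*)$ we have
\begin{equation}\label{C2}
S\le c\rho^p,\qquad \ka\le c\rho^{-1},
\end{equation}
and the eigenvalues of $\hat h$ stay in a compact subset of $\Gam$.
\end{thm}

The proof rests on two properties of the function $Z$ defined in
\eqref{barrier}, where $\Theta$ is given by \eqref{theta1}. By \eqref{C0} and
Corollary~\ref{C:first},
\begin{equation}\label{sizeZ}
Z\simeq\rho^{-1}.
\end{equation}

\begin{lem}\label{L:barrier}
There is a constant $c$ such that, at every point of the flow,
\begin{enumerate}[\upshape(a)]
\item $\cL Z\le0$ implies $S\le c\rho^p$;
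\item $\cL Z\le-\ka SZ$ implies $\ka\le c\rho^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p<1$. By \eqref{jacobi} and \eqref{ode},
\[
\frac{\cL Z}Z=(1-p)\frac Ss-2\Theta^{p-1}.
\]
As $s\simeq\Theta\simeq\rho$, this gives (a). Under the hypothesis of (b), the
inequality $F\le\ka$ yields $\ka^{1-p}\le\ka S\le2\Theta^{p-1}$, which proves (b).

Let $p>1$, and write $Z=s/q$ with $q=8R^2+\abs x^2$. Using \eqref{jacobi},
\eqref{radius}, $q_i=2y_i$ and $s_i=h^k_iy_k$, we find
\begin{align*}
\frac{\cL Z}Z
&=\frac{\cL s}s-\frac{Pq}q-\frac{2a^{ij}q_iq_j}{q^2}+\frac{2a^{ij}s_iq_j}{sq}\\
&=(1-p)\frac Ss-2(p+1)\frac{Ss}q+\frac{2a^i_i}q-\frac{8a^{ij}y_iy_j}{q^2}
+\frac{4a^{ij}h^k_iy_ky_j}{sq}.
\end{align*}
The last term is nonnegative, because $M(t)$ is convex. By \eqref{CG},
\[
8a^{ij}y_iy_j\le8R^2a^i_i\le q\,a^i_i.
\]
Since $s^2\le q$ and $a^i_i\ge pS/F$, we arrive at
\begin{equation}\label{key}
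\frac{\cL Z}Z\ge\frac{a^i_i}q-(3p+1)\frac Ss
\ge\frac Ss\Big\{\frac{pZ}F-(3p+1)\Big\}.
\end{equation}
Thus $\cL Z\le0$ implies $F\ge\frac p{3p+1}Z$, and $\cL Z\le-\ka SZ$ implies
$\ka\le(3p+1)/s$. Now use \eqref{sizeZ} and $s\ge\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C2}]
Fix $0<T<T^*$. Let $\mu>0$ be the maximum of $S/Z$ over $0\le t\le T$, attained
at time $t_0$. If $t_0>0$, then $\cL Z\le0$ at the maximum point by \eqref{mp}
and $\cL S=0$. Lemma~\ref{L:barrier}\,(a) and \eqref{sizeZ} then give
$\mu\le c\rho(t_0)^{p+1}$. For $t_0=0$ this bound is trivial. Since $\rho$ is
increasing, on $M(T)$ we obtain
\[
S\le\mu Z\le c\rho(T)^p.
\]

Next let $\mu>0$ be the maximum of $\ka/Z$ over $0\le t\le T$. If it is attained
at $t=0$, then $\mu\le c$. Otherwise, take a unit eigenvector for $\ka$ at the
maximum point. Extend it to a local, time-independent vector field $\eta$ whose
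covariant derivative vanishes at that point, and put
$f=h(\eta,\eta)/g(\eta,\eta)$. Then $f\le\ka$, with equality at the point. Because
$\eta$ is an eigenvector there, $\dot f$ and $f_{kl}$ agree at that point with
the $(\eta,\eta)$-components of $\dot h^i_j$ and $h^i_{j;kl}$. By \eqref{mp} and
\eqref{evh},
\[
\frac\ka Z\,\cL Z\le\cL f\le-(p+1)S\ka^2\le-S\ka^2.
\]
Lemma~\ref{L:barrier}\,(b) and \eqref{sizeZ} give $\mu\le c$. Hence
$\ka\le cZ\le c\rho^{-1}$ on $M(T)$. As $T$ was arbitrary, \eqref{C2} is proved.

Since $u\simeq\rho$, the eigenvalues $u\ka_i$ of $\hat h$ lie in a set of the form
\[
\{\lambda\in\bar\Gam: F(\lambda)\ge c^{-1},\ \max_i\lambda_i\le c\}.
\]
This set is closed, it misses $\partial\Gam$ by \eqref{cone}, and it is bounded
because $\sum_i\lambda_i>0$ by \eqref{concave}.
\end{proof}

\begin{cor}\label{C:existence}
We have $T^*=\infty$ if $p<1$, and $T^*<\infty$ if $p>1$. In both cases
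$\rho(t)\to\infty$ as $t\to T^*$.
\end{cor}

\begin{proof}
Suppose that $T^*$ is finite and $\rho$ is bounded. By Corollary~\ref{C:first},
Theorem~\ref{T:C2} and \eqref{hhat}, the $2$-jets of $\f$ stay in a compact subset
of the domain of $G$. By Theorem~\ref{T:standard}\,(ii), $\f$ extends to $t=T^*$
as an admissible function of class $C^{m+2,\alpha}$. Part (i) then continues the
solution, a contradiction. Hence $T^*=\infty$ or $\rho\to\infty$, and
Lemma~\ref{L:spheres} gives the assertion.
\end{proof}

\section{Convergence of the rescaled flow}

Let $\Theta$ be given by \eqref{theta1} or \eqref{theta2}. In either case it
solves \eqref{ode} and tends to infinity as $t\to T^*$.

\begin{lem}\label{L:uniform}
The function $\tilde u=u/\Theta$ satisfies $\tilde u\simeq1$ and tends to $1$
uniformly as $t\to T^*$.
\end{lem}

\begin{proof}
For $p<1$ this follows from \eqref{C0}. For $p>1$, Corollary~\ref{C:existence}
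shows that the function $w$ of Lemma~\ref{L:spheres} tends uniformly to $-T^*$.
The monotonicity in that lemma gives
$\min w(t,\cdot)\le-T^*\le\max w(t,\cdot)$, which is the same as
\[
\min u(t,\cdot)\le\Theta(t)\le\max u(t,\cdot).
\]
By \eqref{CG}, we conclude that $\Theta\simeq\rho$ and $\abs{u-\Theta}\le2R$.
\end{proof}

We introduce the time $\tau=\log(\Theta(t)/\Theta(0))$, which ranges over
$[0,\infty)$ and satisfies $d\tau/dt=\Theta^{p-1}$.

\begin{thm}\label{T:convergence}
As a function of $(\tau,\xi)$, $\tilde u$ has finite norm in
$\Hol([0,\infty)\times\Sn)$. It converges to $1$ in $C^{m+2,\beta}(\Sn)$ for every
$0<\beta<\alpha$.
\end{thm}

\begin{proof}
The function $\tilde\f=\log\tilde u$ has the same spatial derivatives as $\f$, so
\eqref{scalar} becomes
\[
\partial_\tau\tilde\f=G(\tilde\f,D\tilde\f,D^2\tilde\f)-1.
\]
By Lemma~\ref{L:uniform}, Corollary~\ref{C:first} and Theorem~\ref{T:C2}, the
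$2$-jets of $\tilde\f$ stay in a compact subset of the domain of $G$.
Theorem~\ref{T:standard}\,(ii) gives the H\"older bound. The convergence follows
by interpolating between this bound and the uniform convergence in
Lemma~\ref{L:uniform}.
\end{proof}

If $p<1$, all derivatives of $\tau(t)=\frac1{1-p}\log(1+(1-p)t)$ of positive order
are bounded, so the H\"older norm of $\tilde u$ is finite in the variable $t$ as
well. Together with Corollary~\ref{C:existence}, this completes the proof of
Theorems~\ref{T:1} and~\ref{T:2}.

\end{document}
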